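\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\operatorname{vol}}

\title[Cubic fields with class group of exact $2$-rank $1$]
{An elementary count of cubic fields with class group of exact $2$-rank $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By counting $3\times3$ integer matrices, we give a self-contained proof that
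the class group has $2$-rank $1$ for infinitely many cubic fields.
\end{abstract}

\maketitle

\section{Introduction}

According to the heuristics of Cohen--Lenstra--Martinet--Malle, each integer
$r\ge0$ should be the $2$-rank of the class group of infinitely many cubic
fields. Bhargava \cite{Bh} settled the case $r=0$. The case $r=1$ was settled
recently by Bhargava, Shankar, Siad and Swaminathan \cite{BSSS}.

This note gives a direct proof of their result.

\begin{theorem}\label{thm:main}
Infinitely many totally real cubic fields $K$ satisfy $\rk_2\Cl_K=1$.
\end{theorem}

The two proofs in \cite{BSSS} are short deductions from long counting
arguments. One uses the bound of \cite{SSS} for unit-monogenised fields, which
rests on homogeneous dynamics. The other combines the first moment of
\cite{BHS} with the second moment bound of \cite{BSS2}, which rests on the
second moment of $2$-Selmer groups \cite{BSS1}. Both end by invoking the
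finiteness of the number of monogenisers of a field. We use none of these
results, and no other theorem of arithmetic statistics. Our arithmetic inputs
are four textbook facts, listed at the start of \S\ref{sec:proofs}, and the
whole proof of Theorem \ref{thm:main} is in \S\ref{sec:matrices}.

Lower bounds for the $2$-rank have a longer history. Explicit constructions
give infinitely many cubic fields of $2$-rank at least $6$ (Nakano \cite{Na}),
at least $8$ (Kulkarni \cite{Ku}) and at least $11$ (Gillibert--Levin
\cite{GL}). To obtain an exact rank one must also exclude classes that were not
constructed. The \emph{anomaly approach} of \cite{BSSS} does this by forcing
one class throughout a family and bounding the average number of others. We
follow that strategy, but replace their polynomials with constant term $\pm1$
by
\[
F(x)=x^3-ax^2+bx-c^2 .
\]
Letting $c$ vary turns a count on a determinantal variety into a count of
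lattice points in a vector space.

Here is the argument. Let $\alpha$ be a root of $F$ and $K=\Q(\alpha)$. If
$\gcd(b,c)=1$, then $\alpha$ generates the square of an ideal, and under
suitable sign and congruence conditions $K(\sqrt\alpha)/K$ is an unramified
quadratic extension. A second such extension would produce an integer matrix
$M$ with $\det(x-M^*M)=F(x)$, where $M^*$ is the adjoint for a fixed ternary
quadratic form. So would a failure of $\Z[\alpha]$ to be maximal. We discard at
most $37\%$ of the polynomials by a simple sieve. A volume computation then
shows that such matrices can account for at most a further $61\%$. The
remaining $2\%$ give fields of $2$-rank exactly $1$. Since the matrix count
itself detects non-maximality at large primes, no tail estimate is needed.

Running the same argument with an auxiliary modulus recovers the quantitative
theorem of \cite{BSSS} as well.

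\begin{theorem}\label{thm:quant}
For large $X$, there are $\gg X^{5/6}$ totally real cubic fields $K$ with
$\mathrm{Disc}\,K<X$ and $\rk_2\Cl_K=1$.
\end{theorem}

The closest antecedent of our count is the work of Bhargava and Ho \cite{BH}.
They use the same representation, in the form of bidegree $(2,2)$ forms, to
bound $2$-Selmer groups of elliptic curves with a marked point. The auxiliary
modulus is adapted from the monicisation of binary quartic forms in
\cite{BSS1}. Where that paper uses Fourier analysis, we need only switch to a
complementary divisor.

\section{Proofs}\label{sec:proofs}

Let $K=\Q(\theta)$ be a totally real cubic field, where $\theta$ is an algebraic
integer with minimal polynomial $f$. Write $v_1,v_2,v_3$ for the conjugates of
$v\in K$, ordered so that $\theta_1<\theta_2<\theta_3$. Let $\tau(v)$ be the
coefficient of $\theta^2$ when $v$ is written in the basis $1,\theta,\theta^2$.
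We use the following facts.
\begin{itemize}
\item[(A)] (Euler.) We have $\tau(v)=\sum_i v_i/f'(\theta_i)$, and $\Z[\theta]$
is self-dual for the form $\tau(vw)$.
\item[(B)] (Dedekind.) The order $\Z[\theta]$ is non-maximal at $p$ if and only
if $p\mid f'(r)$ and $p^2\mid f(r)$ for some $r\in\Z$. This condition depends
only on $r$ modulo $p$.
\item[(C)] (Class field theory and \cite[\S39]{He}.) The field $K$ has
$2^{\rk_2\Cl_K}-1$ quadratic extensions unramified at all places. For
$\delta\in\cO_K$ prime to $2$, the extension $K(\sqrt\delta)/K$ is unramified
at all places if and only if $\delta$ is totally positive, generates the square
of an ideal, and is a square modulo $4$.
\item[(D)] (\cite[Ch.~V, \S2.2]{Se}.) Every unimodular lattice of signature
$(2,1)$ is isometric to $\Z^3$ with the form $Q(x)=x_2^2+2x_1x_3$.
\end{itemize}
Let $J$ be the Gram matrix of $Q$, and put $M^*=JM^{T}J$, $G=\SO(Q)(\R)$ and
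$\Gamma=\SO(Q)(\Z)$. The group $G^2$ acts on $3\times3$ matrices by
$M\mapsto gMh^{-1}$.

\subsection{Proof via integer matrices}\label{sec:matrices}

At $(a,b,c)=(14,49,6)$ the roots of $F$ are $1,4,9$. Fix a closed cube $\cB$
about this point on which $c>0$ and the roots stay positive and distinct. For
large $H$, let $\cF$ be the set of integer triples with
\[
(a/H^2,\,b/H^4,\,c/H^3)\in\cB,\qquad a\equiv6,\ \ b\equiv1\pmod{12},\qquad
c\equiv1\pmod 6 .
\]
Thus $\#\cF\sim H^9\vol(\cB)/864$. For these triples
\[
F\equiv x(x+1)^2-1\pmod4,\qquad F\equiv(x+1)(x^2-x-1)\pmod3 .
\]
So $F$ is irreducible modulo $2$, and a root $\alpha$ generates a totally real
cubic field $K$.

Write $\alpha=m\theta+u^2$ and $R=\Z[\theta]$. \emph{In this subsection
$(m,u)=(1,0)$, so that $\theta=\alpha$ and $f=F$.} We keep both names because
Lemmas \ref{lem:criterion}--\ref{lem:matrices} are reused in
\S\ref{sec:modulus}. Their proofs need only that $\theta$ is integral and that
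$m>0$ is prime to $6$.

The congruences above show that $R$ is maximal at $2$ and $3$, and that $\alpha$
is the square of a unit in $R/4R$. They also give $R/3R=\F_3\times\F_9$, where
$\alpha$ has first component $-1$. If $\gcd(b,c)=1$, the ideal $\fc=(c,\alpha)$
of $R$ satisfies
\[
\fc^2=(c^2,c\alpha,\alpha^2)=\alpha\,(\alpha^2-a\alpha+b,\,c,\,\alpha)=\alpha R .
\]

A \emph{pair} $(I,\delta)$ consists of a totally positive $\delta\in K$ and a
fractional $R$-ideal $I$ that is self-dual for
$\langle v,w\rangle_\delta=\tau(vw/\delta)$. By (A), this means
$I=(\delta R:I)$, which at primes where $R$ is maximal says $I^2=\delta R$. A
pair is \emph{trivial} if it equals $(\beta R,\beta^2)$ for some
$\beta\in K^\times$. It is \emph{admissible} if $\delta\in R$ and $\delta$ is
the square of a unit in $R/12R$.

We need five lemmas. The first three are algebraic.

\begin{lemma}\label{lem:criterion}
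Suppose that $\gcd(b,c)=1$ and that every admissible pair is trivial. Then
$R=\cO_K$, and $K(\sqrt\alpha)$ is the unique unramified quadratic extension of
$K$. In particular $\rk_2\Cl_K=1$.
\end{lemma}

\begin{proof}
Suppose $R$ is non-maximal at $p$, so $p$ is odd. By (B), some $\xi=\theta-r$
satisfies $\xi^3+a_1\xi^2+pa_2\xi+p^2a_3=0$ with $a_i\in\Z$. Choose $e\in\Z$
with $2e\equiv a_2\pmod p$, and put $\omega=e+(\xi^2+a_1\xi)/p$. Then
\[
\xi^2=p\omega-a_1\xi-ep,\qquad \xi\omega=(e-a_2)\xi-pa_3,
\]
so $I=\Z p+\Z\xi+\Z\omega$ is an $R$-module. Its Gram matrix for $\tau(vw)$
agrees with $J$ except for the entry $\tau(\omega^2)=(2e-a_2)/p\in\Z$. Hence
$(I,1)$ is an admissible pair, and it is non-trivial because $1\notin I$. This
contradiction shows that $R=\cO_K$.

Since $\alpha$ is not a square modulo $3$, (C) shows that $K(\sqrt\alpha)/K$ is
an unramified quadratic extension. Let $K(\sqrt\delta)$ be any such extension.
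Then $\delta R$ is the square of an ideal, so we may take $\delta\in R$ prime
to $6$. The norm of $\delta$ is a square, so its components in $\F_3$ and
$\F_9$ are both squares or both non-squares. Therefore one of $\delta$ and
$\alpha\delta$ is a square modulo $3$. By (C) it belongs to an admissible pair,
so it is a square in $K$. Thus $K(\sqrt\delta)=K(\sqrt\alpha)$.
\end{proof}

\begin{lemma}\label{lem:isotropic}
Let $(I,\delta)$ be a pair, and let $0\ne v\in I$ satisfy
$\langle v,v\rangle_\delta=\langle v,\alpha v\rangle_\delta=0$. Then
$v^2/\delta=k^2$ for a positive integer $k$. If $R$ is maximal at the primes
dividing $k$, the pair is trivial.
\end{lemma}

\begin{proof}
Put $n=v^2/\delta$. From $\tau(n)=\tau(\alpha n)=0$ we get $n\in\Q$, and then
$n=\langle v,\theta^2v\rangle_\delta$ is a positive integer. The sublattice
$vR\subset I$ has Gram determinant $\pm n^3$, so $n^3=[I:vR]^2$. Hence $n=k^2$
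and $[I:vR]=k^3$. With $\beta=v/k$ we have $\delta=\beta^2$, and $I$ agrees
with $\beta R$ at all primes not dividing $k$. They also agree wherever $R$ is
maximal, since there both have square $\delta R$.
\end{proof}

Suppose that $\gcd(b,c)=1$, and let $(I,\delta)$ be a pair. As
$\fc^2=\alpha R$, also $(\fc I,\alpha\delta)$ is a pair. Both lattices have
signature $(2,1)$, because the signs of the $f'(\theta_i)$ are $+,-,+$. Use (D)
to identify each with $(\Z^3,Q)$. The inclusion $\fc I\subset I$ becomes an
integer matrix $M$, and its adjoint $M^*\colon I\to\fc I$ is multiplication by
$\alpha$. After changing the sign of one identification if necessary, we have
\[
\det(x-M^*M)=F(x),\qquad \det M=c .
\]
We call the matrices obtained in this way the \emph{matrices of the pair}. They
form one $\Gamma^2$-orbit, which determines $(a,b,c)$.

\begin{lemma}\label{lem:matrices}
The group $\Gamma^2$ acts freely on the matrices of a pair. For fixed $(m,u)$,
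the matrices of all admissible pairs, for all triples, lie in at most $1152$
residue classes modulo $6$.
\end{lemma}

\begin{proof}
If $gMh^{-1}=M$, then $h$ commutes with $M^*M=\alpha$, so it is multiplication
by some $\beta\in K$. As $h$ is an isometry of determinant $1$, we get
$\beta^2=1$ and $N(\beta)=1$. Thus $h=g=1$.

Now let $(I,\delta)$ be admissible, with $\delta\equiv\beta^2\pmod{12}$. At $2$
and $3$ we have $\fc I=I=R$. Multiplication by $\beta$ therefore identifies the
map $\fc I/6\fc I\to I/6I$, together with its two $\Z/12$-valued quadratic
forms, with the identity map
\[
\bigl(R/6R,\ \tau(v^2/\alpha)\bigr)\longrightarrow\bigl(R/6R,\ \tau(v^2)\bigr).
\]
This depends only on $(m,u)$, because $F$ is fixed modulo $12$. So any two of
our matrices satisfy $M'\equiv gMh^{-1}\pmod 6$, where $g$ and $h$ are
automorphisms of $Q\colon(\Z/6)^3\to\Z/12$.

Modulo $2$ there are at most two such automorphisms. Indeed, they permute the
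basis vectors $e_1,e_3$, the only non-zero classes with $Q\equiv0\pmod4$, and
they fix $e_1+e_2+e_3$, the only class with $Q\equiv3\pmod 4$. Modulo $3$ we
have $\det M\equiv\det M'\equiv1$, so after a common change of sign $g$ and $h$
lie in $\SO(Q)(\F_3)$, which has order $24$. Moreover, $M$ modulo $3$ is fixed
by the non-trivial element of $\SO(Q)(\F_3)^2$ given by multiplication by
$(1,-1)\in\F_3\times\F_9$ on both sides. This leaves at most
$2^2\cdot24^2/2=1152$ classes.
\end{proof}

Call a triple \emph{good} if $\gcd(b,c)=1$ and $R$ is maximal at every prime
$p\le H^3$.

\begin{lemma}\label{lem:sieve}
For large $H$, at least $63\%$ of the triples in $\cF$ are good.
\end{lemma}

\begin{proof}
Only primes $p\ge5$ matter. Put
$\kappa=\sum_{p\ge5}p^{-2}<\log(\pi^2/9)<0.0923$. Fix $a$. Then $c$ and $b$ run
through progressions with $L_c\asymp H^3$ and $L_b\asymp H^4$ terms. The number
of $(b,c)$ with a common factor is at most
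\[
\sum_c\sum_{p\mid c}\Bigl(\frac{L_b}p+1\Bigr)
\le\kappa L_bL_c+O\bigl((L_b+L_c)\log H\bigr).
\]
Now fix $c$ too. Suppose that $\gcd(b,c)=1$ and that $R$ is non-maximal at $p$,
and take $r$ as in (B). Then $p\nmid r$, since otherwise $p$ divides $b$ and
$c$. Modulo $p$, the integer $r$ is a root of $xF'-F=2x^3-ax^2+c^2$, which does
not involve $b$. For each of the at most three roots, the condition
$p^2\mid F(r)$ determines $b$ modulo $p^2$. So the primes $p\le H^3$ exclude at
most $3\kappa L_b+O(H^3)$ values of $b$. In all we lose a proportion at most
$4\kappa+o(1)<0.37$.
\end{proof}

\begin{lemma}\label{lem:count}
The number $N$ of good triples having a non-trivial admissible pair satisfies
$N\le(\pi^4/162+o(1))\,\#\cF$.
\end{lemma}

\begin{proof}
Choose one non-trivial admissible pair for each such triple, and let $\cM$ be
the set of all their matrices. It consists of $N$ free $\Gamma^2$-orbits.

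\emph{Step 1: averaging.} Fix real coordinates in which
$Q=y_1^2-y_2^2+y_3^2$. For $0<\sigma_1<\sigma_2<\sigma_3$, let $D_\sigma$ be
the operator $\mathrm{diag}(\sigma_1,\sigma_2,\sigma_3)$ in these coordinates,
and attach to $\sigma$ the triple $(a,b,c)$, with $c>0$, for which $F$ has
roots $\sigma_i^2$. By (A), the map
\begin{equation}\label{eq:coords}
v\longmapsto(y_1,y_2,y_3),\qquad y_i=v_i\,|\delta_if'(\theta_i)|^{-1/2},
\end{equation}
is an isometry on $I\otimes\R=\R^3$. Call it $g_0^{-1}$, and let $h_0^{-1}$ be
the corresponding map for $(\fc I,\alpha\delta)$. Then $M=g_0D_\sigma h_0^{-1}$,
and after a common change of sign $g_0,h_0\in G$.

The map $(g,h,\sigma)\mapsto gD_\sigma h^{-1}$ is four-to-one onto its image:
its fibres come from multiplying $g$ and $h$ on the right by the same
$y$-diagonal sign matrix in $G$. Normalise Haar measure on $G$ by the Lie
algebra basis $E_{13}-E_{31}$, $E_{12}+E_{21}$, $E_{23}+E_{32}$ in the
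$y$-coordinates. The derivative $(U,V)\mapsto UD_\sigma-D_\sigma V$ splits into
three $2\times2$ blocks, with determinants $\pm(\sigma_j^2-\sigma_i^2)$. So
Lebesgue measure pulls back to
\[
\prod_{i<j}(\sigma_j^2-\sigma_i^2)\,d\sigma\,dg\,dh
=\tfrac14\,da\,db\,dc\,dg\,dh .
\]
Fix a continuous, compactly supported $\psi\ge0$ on $G^2$, of integral $1$ and
invariant under the four sign changes. Put $\phi(gD_\sigma h^{-1})=\psi(g,h)$
when $(a,b,c)\in\cB$, and $\phi=0$ at all other matrices. Then $\phi$ is
compactly supported and Riemann integrable, with $\int\phi=\vol(\cB)/16$. For
each $M\in\cM$, the integral of $\phi(g^{-1}Mh/H)$ over $G^2$ is $1$.
Unfolding gives
\begin{equation}\label{eq:unfold}
N=\int_{(\Gamma\backslash G)^2}S(g,h)\,dg\,dh,\qquad
S(g,h)=\sum_{M\in\cM}\phi(g^{-1}Mh/H).
\end{equation}

\emph{Step 2: the main term.} For fixed $(g,h)$, Lemma \ref{lem:matrices}
bounds $S(g,h)$ by $1152$ Riemann sums of mesh $6/H$. Hence
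\begin{equation}\label{eq:main}
S(g,h)\le(1+o(1))\cdot1152\Bigl(\frac H6\Bigr)^9\frac{\vol(\cB)}{16}
=\Bigl(\frac1{162}+o(1)\Bigr)\#\cF .
\end{equation}
Send $x\in\R^3$ to the binary form $2x_3X^2+2x_2XY-x_1Y^2$, of discriminant
$4Q(x)$. This identifies $G$ with $\mathrm{PGL}_2(\R)$, the isometry group of
the upper half-plane. The group $\Gamma$ contains the reflections
$z\mapsto-\bar z$, $z\mapsto1-\bar z$ and $z\mapsto1/(2\bar z)$ in the sides of
the triangle
\[
0\le\operatorname{Re}z\le\tfrac12,\qquad |z|^2\ge\tfrac12,
\]
whose area is $\pi/4$. Our Haar measure is hyperbolic area times the measure of
mass $4\pi$ on a point stabiliser $\mathrm O(2)$. So
$\vol(\Gamma\backslash G)\le\pi^2$. It remains to justify integrating
\eqref{eq:main}.

\emph{Step 3: the cusp.} Return to the $x$-coordinates, and put
$d_s=\mathrm{diag}(s^{-1},1,s)$. The element $-J\in\Gamma$ conjugates $d_s$ to
$d_s^{-1}$. The triangle therefore shows that in \eqref{eq:unfold} we may take
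$g\in d_s\Omega$ and $h\in d_t^{-1}\Omega$, where $\Omega\subset G$ is a fixed
compact set and $s,t\ge\frac12$ are distributed with measure
$\ll ds\,dt/(st)^2$. Any $M$ contributing to $S(g,h)$ then satisfies
\begin{equation}\label{eq:box}
|M_{ij}|\ll Hs^{i-2}t^{j-2}\qquad(1\le i,j\le3).
\end{equation}
We claim that, for large $H$, it also satisfies
\begin{equation}\label{eq:aniso}
Q(\text{first row of }M)\ne0,\qquad Q(\text{first column of }M)\ne0 .
\end{equation}

Let $v\in I$ correspond to $e_3$. Then $\langle v,v\rangle_\delta=Q(e_3)=0$, and
$\langle v,\alpha v\rangle_\delta=Q(M^*e_3)$ is the value of $Q$ on the first
row. Since $\psi$ has compact support, $g_0^{-1}g$ is bounded. As
$g^{-1}e_3\in s^{-1}\Omega^{-1}e_3$, the vector $g_0^{-1}e_3$ is bounded too. By
\eqref{eq:coords}, this says that
\begin{equation}\label{eq:short}
v_i^2/\delta_i\ll|f'(\theta_i)|\asymp H^4 .
\end{equation}
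If $Q$ vanished on the first row, Lemma \ref{lem:isotropic} would apply with
$k\ll H^2$. The triple is good, so $(I,\delta)$ would be trivial, contrary to
our choice. Likewise, if $Q$ vanished on the first column, the same argument
applied to $e_1\in\fc I$ would make $(\fc I,\alpha\delta)$ trivial. That is
impossible, as $\alpha\delta$ is not a square modulo $3$. This proves
\eqref{eq:aniso}.

By \eqref{eq:aniso}, neither $(M_{11},M_{12})$ nor $(M_{11},M_{21})$ is zero.
So $S(g,h)=0$ unless $s,t\ll H$. In that range every side of the box
\eqref{eq:box} is $\gg1$, except perhaps the side $H/st$ for $M_{11}$. Hence
\[
S(g,h)/\#\cF\ll1+st/H .
\]
The second term has integral $O(H^{-1}\log^2H)$ over $s,t\ll H$. Thus, up to a
function whose integral tends to $0$, the quotient $S/\#\cF$ is uniformly
bounded. Fatou's lemma now allows us to integrate \eqref{eq:main} over
$(\Gamma\backslash G)^2$, whose volume is at most $\pi^4$.
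\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\pi^4/162<0.61$. By Lemmas \ref{lem:sieve} and \ref{lem:count}, for
large $H$ at least $2\%$ of the triples satisfy the hypotheses of Lemma
\ref{lem:criterion}. So $\gg H^9$ triples give fields with $\rk_2\Cl_K=1$. A
fixed cubic field contains only $O_K(H^6)$ integers $\alpha$ with all
conjugates $O(H^2)$, and $\alpha$ determines the triple. Hence infinitely many
fields occur.
\end{proof}

\subsection{Proof of the quantitative bound via an auxiliary modulus}
\label{sec:modulus}

In this subsection, limits are taken as both $T$ and $H/T$ tend to infinity.
Consider the $\asymp T^2$ choices of $(m,u)$ with $T\le m\le2T$, $0\le u<m$ and
$\gcd(m,6u)=1$. Let $\cF_{m,u}$ consist of the triples in $\cF$ with
\begin{gather*}
a\equiv3u^2,\quad c\equiv u^3\pmod m,\qquad c^2\equiv au^4-2u^6\pmod{m^2},\\
bu^2\equiv c^2+au^4-u^6\pmod{m^3}.
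\end{gather*}
These congruences make $f(x)=m^{-3}F(mx+u^2)$ integral. So
$\theta=(\alpha-u^2)/m$ is an algebraic integer, and Lemmas
\ref{lem:criterion}--\ref{lem:matrices} apply to $R=\Z[\theta]$. Note that
$|f'(\theta_i)|\asymp H^4/m^2$.

The congruences determine successively $a$ modulo $m$, then $c$ modulo $m^2$
(by Hensel's lemma), and then $b$ modulo $m^3$. The resulting progressions have
$\asymp H^2/m$, $L_c\asymp H^3/m^2$ and $L_b\asymp H^4/m^3$ terms, and each of
these numbers is $\gg H$. Therefore
\[
\#\cF_{m,u}\sim\frac{H^9\vol(\cB)}{864\,m^6},
\]
and the disjoint union $\cG$ of the $\cF_{m,u}$ has $\asymp H^9/T^4$ members.
Call a member \emph{good} if $\gcd(b,c)=1$ and $R$ is maximal at every prime
$p\le H^3/m^2$.

\begin{lemma}\label{lem:sieve2}
Lemma \ref{lem:sieve} holds for each $\cF_{m,u}$.
\end{lemma}

\begin{proof}
No prime factor of $m$ divides $c$, so the estimate for common factors of $b$
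and $c$ is unchanged. Fix $a$ and $c$, and put $\ell(x)=mx+u^2$. Each step
$b\mapsto b+12m^3$ adds $12\ell$ to $f$, so $W=\ell f'-mf$ is independent of
$b$. For $p\ge5$, the leading term of $W$ modulo $p$ is $2mx^3$ if $p\nmid m$,
and $3u^2x^2$ if $p\mid m$.

Take $r$ as in (B). If $p\mid\ell(r)$, then $0$ is a double root of $F$ modulo
$p$, so $p\mid\gcd(b,c)$. Otherwise $r$ is one of at most three roots of $W$
modulo $p$, and $p^2\mid f(r)$ determines the number of steps modulo $p^2$. So
we exclude at most $3\kappa L_b+O(H^3/m^2)=(3\kappa+o(1))L_b$ values of $b$, as
before.
\end{proof}

\begin{lemma}\label{lem:count2}
Lemma \ref{lem:count} holds for $\cG$.
\end{lemma}

\begin{proof}
Apply Step 1 to each $\cF_{m,u}$, and let $S(g,h)$ be the sum of the resulting
functions over $(m,u)$. Since $\alpha=u^2+m\theta$ and our ideals are
$\theta$-stable, the matrices now satisfy
\begin{equation}\label{eq:modm}
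MJM^T\equiv M^TJM\equiv u^2J,\qquad\det M\equiv u^3\pmod m .
\end{equation}
Thus $u^{-1}M$ lies in $\SO(Q)(\Z/m)$, a group of order
$m^3\prod_{p\mid m}(1-p^{-2})\le m^3$. So the matrices for $(m,u)$ occupy at
most $1152\,m^3$ classes modulo $6m$. Riemann sums of mesh $6m/H\to0$ give
\eqref{eq:main} with $\cG$ in place of $\cF$.

In Step 3, the bound in \eqref{eq:short} becomes $H^4/m^2$. So
$k\ll H^2/m=o(H^3/m^2)$, and \eqref{eq:aniso} still holds. In particular $S=0$
unless $s,t\ll H$. The proof is therefore completed by Fatou's lemma, as
before, once we show in this range that
\begin{equation}\label{eq:dominate}
S(g,h)\ll\frac{H^9}{T^4}\Bigl(1+\frac{st}{H^{1/2}}\Bigr).
\end{equation}

If $st\le H/T$, every side of the box \eqref{eq:box} is $\gg T$, and
\eqref{eq:dominate} follows by counting residue classes. Suppose that
$st>H/T$. As \eqref{eq:modm} determines $u$, it suffices to count the $(m,M)$
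satisfying \eqref{eq:box}, \eqref{eq:aniso} and \eqref{eq:modm} for some unit
$u$. Transposing if necessary, we may assume $s\ge t$. We choose the rows
$r_1,r_2,r_3$ in turn.

\emph{The first row and $m$.} Write $r_1=(x,y,z)$ and $Y=H/s\gg1$. Then
\[
y^2+2xz=mq,\qquad q\ne0,\qquad
|x|\ll Y/t,\quad |y|\ll Y,\quad |z|\ll Yt,\quad |q|\ll Y^2/T .
\]
If $x=0$, then $m\mid y^2\ne0$. The divisor bound leaves $O(H^{1/2})$ values of
$m$ for each $y$, so there are $\ll Y^2tH^{1/2}=Y^3st/H^{1/2}$ choices of
$(m,r_1)$.

If $x\ne0$, fix $x$ and the complementary divisor $q$, and put $d=\gcd(x,q)$.
As $d\mid y^2$ and $d\ll Y$, there are $\ll Y/\sqrt d$ choices of $y$. Given
$y$, distinct solutions $(m,z)$ differ by at least $|x|/d$ in $m$ and by at
least $|q|/2d$ in $z$. Their number is thus
\[
\ll1+d\min\Bigl(\frac T{|x|},\frac{Yt}{|q|}\Bigr)
\le1+d\Bigl(\frac{TYt}{|xq|}\Bigr)^{1/2}.
\]
For any $A,B>0$ we have
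\[
\sum_{1\le x\le A}\ \sum_{1\le q\le B}\Bigl(\frac{\gcd(x,q)}{xq}\Bigr)^{1/2}
\le4\sqrt{AB}\sum_{d\ge1}d^{-3/2}\ll\sqrt{AB}.
\]
We apply this with $AB\asymp Y^3/(tT)$. The number of $(m,r_1)$ with $x\neq0$ is
then
\[
\ll Y\cdot\frac{Y^3}{tT}+Y(TYt)^{1/2}\Bigl(\frac{Y^3}{tT}\Bigr)^{1/2}
=Y^3\Bigl(\frac H{stT}+1\Bigr)\ll Y^3 .
\]

\emph{The second row.} Write $r_2=(x',y',z')$. By \eqref{eq:modm},
$zx'+yy'+xz'\equiv0\pmod m$. Put $e=\gcd(x,y,m)$. Since $(x,y)\ne(0,0)$, we have
$e\ll H/s\le H/t$. Since $M$ is invertible modulo $m$, we have $\gcd(e,z)=1$,
so $e\mid x'$. This leaves $\ll H/(te)$ choices of $x'$. For each, $(y',z')$
lies in $me$ classes modulo $m$, giving $\ll H^2te/m$ choices. So there are
$\ll H^3/T$ choices of $r_2$.

\emph{The third row.} Modulo $m$, the rows form a basis with Gram matrix
$Q(r_2)J$. Given $r_1$ and $r_2$, any other candidate for $r_3$ is therefore
congruent to $r_3+\lambda r_1$ for some $\lambda$, and its isotropy forces
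$2\lambda\equiv0$. So $r_3$ is determined modulo $m$. The three sides of its
box are $\gg H$, so there are $\ll H^3s^3/T^3$ choices.

Multiplying the three counts gives \eqref{eq:dominate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Take $H=CT$, with $C$ a sufficiently large constant, and let $T$ be large. By
Lemmas \ref{lem:sieve2} and \ref{lem:count2}, $\gg T^5$ members of $\cG$
satisfy the hypotheses of Lemma \ref{lem:criterion}. Their fields have
$\rk_2\Cl_K=1$ and discriminant $\ll H^{12}/T^6\ll T^6$. It remains to show
that these fields are distinct.

Suppose two such members give elements $\alpha$ and $\alpha'$ of the same field
$K$, and let $\theta$ and $\tau$ belong to the first. By Lemma
\ref{lem:criterion}, $\cO_K=\Z[\theta]$ and $\alpha\alpha'=\gamma^2$ for some
$\gamma\in\cO_K$. All conjugates of $\alpha'$ and $\gamma$ are $O(H^2)$. By
(A), the integers $\tau(\alpha')$ and $\tau(\gamma)$ are
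$O(T^2/H^2)=O(C^{-2})$, with an implied constant independent of $C$. So they
vanish.

Thus $\alpha$, $\alpha'$ and $\gamma$ all have degree at most $1$ in $\theta$,
and $\alpha\alpha'=\gamma^2$ is an identity of polynomials. It follows that
$\alpha'$ is a rational multiple of $\alpha$. Both are totally positive, and
the condition $\gcd(b,c)=1$ shows that neither is divisible by a rational
prime. Hence $\alpha'=\alpha$. Finally, $\alpha$ determines $(a,b,c)$, then $m$
through $m^3=[\cO_K:\Z[\alpha]]$, and then $u$ through $au\equiv3c\pmod m$. So
the two members coincide.
\end{proof}

\section*{Acknowledgements}

Besides the debts to \cite{BSSS}, \cite{BH} and \cite{BSS1} recorded in the
introduction, this note borrows three devices. Encoding $2$-torsion classes by
self-dual ideals follows Wood \cite{Wo}, and was applied to monogenic fields by
Siad \cite{Si}. The averaging in Lemma \ref{lem:count} is Bhargava's method, as
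used in \cite{BS}. Turning non-maximality into an extra integral orbit, as in
Lemma \ref{lem:criterion}, is an idea of Bhargava, Shankar and Wang \cite{BSW}.
No theorem from these papers is assumed.

\end{document}
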